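\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\la}{\rightharpoonup}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\YD}{{}^H_H\mathcal{YD}}
\allowdisplaybreaks

\begin{document}

\title[Double cross products and Rota-Baxter operators]
{Double cross products with projections and relative Rota-Baxter
operators: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a recent theorem of Y.~Li, a double cross product $K\bowtie H$ with a
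projection onto $H$ is the same thing as a relative Rota-Baxter operator on
$H$ whose domain is a Hopf algebra in the Yetter-Drinfeld category under a
coadjoint coaction. We give a short proof that treats both directions at
once. The ordinary and the braided multiplication differ by one invertible
linear map, and this map converts the axioms of either structure into those
of the other. Radford's theorem on Hopf algebras with a projection is not
needed, and the antipode axioms do not have to be checked on either side.
The Ferri-Sciandra correspondence between matched pairs of actions and
Yetter-Drinfeld braces is a special case.
\end{abstract}

\keywords{double cross product, matched pair, braided Hopf algebra,
relative Rota-Baxter operator, Galois map}
\subjclass[2020]{16T05, 17B38, 18M15}

\maketitle
\tableofcontents

\section{Introduction}

A matched pair of Hopf algebras, in the sense of Majid \cite[\S 7.2]{Ma},
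consists of two Hopf algebras $H$ and $K$ acting on each other so that
$K\ot H$ becomes a Hopf algebra, the double cross product $K\bowtie H$. The
case in which $K=H$ and the multiplication $H\bowtie H\to H$ is a
homomorphism is a source of solutions of the braid equation. Angiono,
Galindo and Vendramin \cite{AGV} described it by Hopf braces for
cocommutative $H$, and Ferri and Sciandra \cite{FS} by Yetter-Drinfeld
braces for arbitrary $H$. Li \cite{Li0} identified such a double cross
product with a bosonization. Building on \cite{FS,Li0}, Letourmy \cite{Le}
expressed the same structure through trifactorised Hopf algebras.

In a parallel development, Li, Sheng and Tang \cite{LST} extended
Goncharov's Rota-Baxter operators on cocommutative Hopf algebras \cite{Go}
to relative ones and derived matched pairs from them. Sciandra \cite{Sc}
removed cocommutativity by placing the domain of the operator in the
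category $\YD$ of Yetter-Drinfeld modules. The two subjects meet in the main
theorem of Li's paper \cite[Theorems 3.7, 4.4 and 4.5]{Li}: double cross
products with a projection onto $H$ are equivalent to relative Rota-Baxter
operators $\pi:L\to H$ for which $L$ carries the coadjoint coaction of $\pi$.

Li proves the two directions by different methods. Starting from a
projection, he applies Radford's structure theorem \cite[Theorem 3]{Ra} and
then transports the product, coproduct, antipode, action and coaction from
the algebra of coinvariants to $K$. Starting from an operator, he verifies
the Hopf algebra and matched pair axioms one at a time. This includes showing
that the candidate antipode is anti-comultiplicative, which rests on the
corresponding property of braided antipodes.

In this paper we replace both arguments by a change of variables. The two
structures share a coalgebra $C$, an action $\la$ and a map $\pi:C\to H$.
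Their multiplications are related by
\[
m_\circ=m_\bullet\gamma,\qquad \gamma(a\ot b)=a_1\ot(\pi(a_2)\la b).
\]
The map $\gamma$ is bijective and involves neither multiplication. Three
short computations describe its effect on actions, coproducts and coactions.
They show that corresponding axioms for $m_\circ$ and $m_\bullet$ are one
equation composed with a bijection, so each comparison serves both
directions. The Galois maps of the two multiplications also differ by
$\gamma$, which gives the existence of the antipodes together with their
formulas. Beyond elementary Hopf algebra, we take for granted only the
constructions of the double cross product and the bosonization, which occur
in the statement of the theorem.

Several ingredients have earlier sources. The formula relating the two
multiplications appears in \cite{AGV,FS,LST,Sc,Li}. The version of $\gamma$
on $C\ot H$ is the isomorphism $\beta$ of \cite[Theorem 3.7]{Li}. Special
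cases of it occur in \cite{HN,Li0} and in the description of cocommutative
relative Rota-Baxter operators by graphs \cite{LST}. Its effect on coproducts
is dual to the trivialization of a smash product with an inner action
\cite[\S 7.3]{Mon}, and a similar device underlies Majid's direct treatment
of transmutation \cite[\S 4]{Ma1}. The criterion for an antipode in terms of
the Galois map is classical. Two small steps,
Proposition~\ref{prop:proj} and Lemma~\ref{lem:yd}(ii), are shared with
\cite{Li}, and we prove them again. Our contribution is to derive the whole
equivalence from $\gamma$.

Section~\ref{sec:basic} fixes the definitions. In Section~\ref{sec:proj} we
isolate the data common to the two structures and establish the properties
of $\gamma$ (Lemma~\ref{lem:gamma}). In Section~\ref{sec:rrb} we compare the
axioms (Proposition~\ref{prop:main}) and obtain Li's theorem
(Theorem~\ref{thm:main}). Section~\ref{sec:mpa} specializes to matched pairs
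of actions.

\medskip\noindent
{\bf Convention.}
We work over an arbitrary field and write $\Delta(a)=a_1\ot a_2$ for
coproducts and $\rho(v)=v_{-1}\ot v_0$ for left coactions. Throughout, $H$ is
a Hopf algebra whose antipode $S$ need not be bijective. It acts on itself by
left multiplication unless another action is named. Tensor products of
$H$-modules and of $H$-comodules carry the diagonal action and coaction. A
coalgebra map $f$ with values in $H$ has the convolution inverse $Sf$. Our
general reference is \cite{Mon}.

\section{Basic notions}\label{sec:basic}

We begin with the two sets of axioms that are to be compared.

\begin{defn}[{\cite[\S 7.2]{Ma}}]
A {\bf matched pair of Hopf algebras} $(H,K,\la,\ra)$ is given by a left
action $\la:H\ot K\to K$ and a right action $\ra:H\ot K\to H$, both of them
coalgebra maps, such that for $x,y\in H$ and $a,b\in K$,
\begin{align}
x\la ab&=(x_1\la a_1)((x_2\ra a_2)\la b),\label{mp1}\\
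xy\ra a&=(x\ra(y_1\la a_1))(y_2\ra a_2),\label{mp2}\\
x\la 1&=\vep(x)1,\qquad 1\ra a=\vep(a)1,\label{mp3}\\
(x_1\la a_1)\ot(x_2\ra a_2)&=(x_2\la a_2)\ot(x_1\ra a_1).\label{mp4}
\end{align}
Its {\bf double cross product} $K\bowtie H$ is the Hopf algebra on the tensor
coalgebra $K\ot H$ with multiplication
\begin{equation}\label{dcp}
(a\ot x)(b\ot y)=a(x_1\la b_1)\ot(x_2\ra b_2)y.
\end{equation}
It contains $K$ and $H$ as Hopf subalgebras through $\iota_K(a)=a\ot1$ and
$\iota_H(x)=1\ot x$.
\end{defn}

For a left $H$-comodule coalgebra $C$ and a left $H$-module coalgebra $M$,
the smash coproduct on $C\ot M$ is
\[
\Delta^\#(a\ot v)=(a_1\ot (a_2)_{-1}\cdot v_1)\ot((a_2)_0\ot v_2).
\]

\begin{defn}
The category $\YD$ of {\bf Yetter-Drinfeld modules} consists of the left
$H$-modules and left $H$-comodules satisfying
\begin{equation}\label{yd}
\rho(x\cdot v)=x_1v_{-1}S(x_3)\ot x_2\cdot v_0,
\end{equation}
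with the $H$-linear $H$-colinear maps as morphisms. A {\bf Hopf algebra in
$\YD$} is an object $L$ with an algebra structure $(m,1)$, a coalgebra
structure $(\Delta,\vep)$ and a convolution inverse $S_L$ of $\id_L$, all
five maps being morphisms, such that $1$ is group-like and
\begin{equation}\label{br}
\Delta m=(m\ot m)\Delta^\#,\qquad \vep m=\vep\ot\vep.
\end{equation}
Its {\bf bosonization} $L\#H$ \cite{Ra,Ma0} is the Hopf algebra on $L\ot H$
with coproduct $\Delta^\#$ and the smash product
$(a\ot x)(b\ot y)=a(x_1\cdot b)\ot x_2y$, that is,
\begin{equation}\label{smash}
(a\ot x)\,w=(m\ot\id)(a\ot x\cdot w),\qquad w\in L\ot H.
\end{equation}
\end{defn}

The product \eqref{smash} is associative for every $H$-module algebra $L$
\cite[\S 4.1]{Mon}. Antipodes will come from the following classical
criterion. We include the proof to make clear that it requires no
compatibility between product and coproduct.

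\begin{lemma}\label{lem:galois}
Let $A$ be both an algebra and a coalgebra. Then $\id_A$ has a convolution
inverse $S_A$ if and only if the Galois map $G(a\ot b)=a_1\ot a_2b$ is
bijective. In that case $G^{-1}(a\ot b)=a_1\ot S_A(a_2)b$.
\end{lemma}

\begin{proof}
For $f\in\Hom(A,A)$ put $G_f(a\ot b)=a_1\ot f(a_2)b$, so that
$G_fG_g=G_{f*g}$. Then $f\mapsto G_f$ is an isomorphism from the convolution
algebra onto the algebra of left $A$-colinear, right $A$-linear endomorphisms
of $A\ot A$, with inverse $F\mapsto(\vep\ot\id)F(-\ot1)$. An element of the
latter algebra is invertible exactly when it is bijective.
\end{proof}

\section{Double cross products with projections}\label{sec:proj}

In this section we study what is left of a double cross product with a
projection when the multiplication of $K$ is forgotten.

\begin{defn}
A {\bf double cross product with a projection} is a pair
$(K\bowtie H,\theta)$, where $\theta:K\bowtie H\to H$ is a Hopf algebra map
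with $\theta\iota_H=\id_H$.
\end{defn}

This is \cite[Definition 3.3]{Li}. There $K\bowtie H$ is introduced as a Hopf
algebra factorizing into $K$ and $H$, and is identified at once with the
double cross product of a matched pair, as in \cite[Theorem 7.2.3]{Ma}.

\begin{prop}[{\cite[Proposition 3.4]{Li}}]\label{prop:proj}
The projections of $K\bowtie H$ onto $H$ are the maps
$\theta(a\ot x)=\pi(a)x$, where $\pi:K\to H$ is a Hopf algebra map with
\begin{equation}\label{comm}
\pi(x_1\la a_1)(x_2\ra a_2)=x\pi(a).
\end{equation}
\end{prop}

\begin{proof}
Since $a\ot x=\iota_K(a)\iota_H(x)$, a projection has the stated form with
$\pi=\theta\iota_K$. For any Hopf algebra map $\pi$, the formula defines a
coalgebra map with $\theta\iota_H=\id_H$. It sends the product \eqref{dcp} to
$\pi(a)\pi(x_1\la b_1)(x_2\ra b_2)y$, so it is multiplicative exactly when
\eqref{comm} holds.
\end{proof}

\begin{defn}
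An {\bf $H$-datum} $(C,\la,1,\pi)$ consists of a left $H$-module coalgebra
$(C,\la)$, a group-like element $1\in C$ with $x\la1=\vep(x)1$, and a
coalgebra map $\pi:C\to H$ with $\pi(1)=1$. For an $H$-datum we put
\begin{align}
\rho(a)&=\pi(a_1)S\pi(a_3)\ot a_2,\label{coad}\\
x\ra a&=S\pi(x_1\la a_1)\,x_2\pi(a_2).\label{right}
\end{align}
We call $\rho$ the {\bf coadjoint coaction} of $\pi$.
\end{defn}

By convolution inversion, \eqref{right} is the unique solution of
\eqref{comm}. Cancelling the antipode in \eqref{coad} gives
\begin{equation}\label{key}
(a_1)_{-1}\pi(a_2)\ot(a_1)_0=\pi(a_1)\ot a_2.
\end{equation}

The first part of the next lemma is standard. The second is the content of
\cite[Lemma 4.3]{Li}; see also \cite[Lemma 3.6]{FS}.

\begin{lemma}\label{lem:yd}
Let $C$ be an $H$-datum.
\begin{enumerate}
\item[(i)] The map $\rho$ is a coaction, $\Delta$ and $\vep$ are
$H$-colinear, and $\rho(1)=1\ot1$.
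\item[(ii)] The triple $(C,\la,\rho)$ satisfies \eqref{yd} if and only if
\eqref{mp4} holds. In that case $\ra$ is a coalgebra map.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both $(\Delta\ot\id)\rho$ and $(\id\ot\rho)\rho$ send $a$ to
$\pi(a_1)S\pi(a_5)\ot\pi(a_2)S\pi(a_4)\ot a_3$. Both $\rho\Delta$ and
$(\id\ot\Delta)\rho$ send $a$ to $\pi(a_1)S\pi(a_4)\ot a_2\ot a_3$. The
assertions involving counits or $1$ are immediate.

(ii) Let $D=H\ot C$, and consider the coalgebra maps $f,g:D\to H$ given by
$f(x\ot a)=\pi(x\la a)$ and $g(x\ot a)=x\pi(a)$. In the convolution algebra
$\Hom(D,H)$, the map $\ra$ is $h=f^{-1}g$. Multiplication in the factor $H$
makes $\Hom(D,H\ot C)$ a bimodule over this algebra. With
$U(x\ot a)=1\ot(x\la a)$, condition \eqref{yd} reads $fUf^{-1}=gUg^{-1}$.
This is equivalent to $Uh=hU$, which is \eqref{mp4}. When it holds, we have
$h(d_2)\ot f(d_1)=h(d_1)\ot f(d_2)$ for $d\in D$, and hence
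\[
\Delta h(d)=h(d_2)\ot Sf(d_1)g(d_3)=h(d_1)\ot Sf(d_2)g(d_3)=h(d_1)\ot h(d_2).
\]
The equality $\vep h=\vep$ is clear.
\end{proof}

For a left $H$-module $M$ we now define
\[
\gamma=\gamma_M:C\ot M\to C\ot M,\qquad a\ot v\mapsto a_1\ot\pi(a_2)\cdot v.
\]
It is bijective, with inverse $a\ot v\mapsto a_1\ot S\pi(a_2)\cdot v$.

\begin{lemma}\label{lem:gamma}
For an $H$-datum $C$ and a left $H$-module $M$,
\begin{equation}\label{g1}
x\cdot\gamma(a\ot v)=\gamma\big((x_1\la a_1)\ot(x_2\ra a_2)\cdot v\big).
\end{equation}
If $M$ is a module coalgebra and $\Delta^\ot$ is the tensor coproduct of
$C\ot M$, then
\begin{equation}\label{g2}
\Delta^\#\gamma=(\gamma\ot\gamma)\Delta^\ot,\qquad
(\vep\ot\vep)\gamma=\vep\ot\vep.
\end{equation}
If $M$ is a Yetter-Drinfeld module, then
\begin{equation}\label{g3}
\rho\gamma(a\ot v)=\pi(a_1)v_{-1}S\pi(a_3)\ot\gamma(a_2\ot v_0).
\end{equation}
\end{lemma}

\begin{proof}
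By \eqref{comm}, the right side of \eqref{g1} is
\[
(x_1\la a_1)\ot\pi(x_2\la a_2)(x_3\ra a_3)\cdot v
=(x_1\la a_1)\ot x_2\pi(a_2)\cdot v,
\]
which is the left side. The counit identity is clear. For the other two,
apply \eqref{key} to
\begin{align*}
\Delta^\#\gamma(a\ot v)
&=a_1\ot(a_2)_{-1}\pi(a_3)\cdot v_1\ot(a_2)_0\ot\pi(a_4)\cdot v_2,\\
\rho\gamma(a\ot v)
&=(a_1)_{-1}\pi(a_2)v_{-1}S\pi(a_4)\ot(a_1)_0\ot\pi(a_3)\cdot v_0.
\qedhere
\end{align*}
\end{proof}

\section{Relative Rota-Baxter operators on Hopf algebras}\label{sec:rrb}

\begin{defn}[{\cite[Definition 4.1]{Li}}]
Let $L$ be a Hopf algebra in $\YD$ with action $\la$. A coalgebra map
$\pi:L\to H$ is a {\bf relative Rota-Baxter operator} with respect to
$(L,\la)$ if the coaction of $L$ is \eqref{coad} and
\begin{equation}\label{rb}
\pi(a)\pi(b)=\pi(a_1(\pi(a_2)\la b)),\qquad a,b\in L.
\end{equation}
\end{defn}

We can now put the multiplications back and compare the axioms.

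\begin{prop}\label{prop:main}
Let $C$ be an $H$-datum with bilinear operations $\circ$ and $\bullet$ such
that
\[
m_\circ=m_\bullet\gamma_C\qquad\text{and}\qquad\pi(a\circ b)=\pi(a)\pi(b).
\]
The following are equivalent.
\begin{enumerate}
\item[(A)] $C_\circ=(C,\circ,1,\Delta,\vep)$ is a Hopf algebra and
$(H,C_\circ,\la,\ra)$ is a matched pair.
\item[(B)] $C_\bullet=(C,\bullet,1,\Delta,\vep)$ is a Hopf algebra in $\YD$
under $\la$ and $\rho$.
\end{enumerate}
When they hold, $\gamma_H:C_\circ\bowtie H\to C_\bullet\#H$ is a Hopf algebra
isomorphism, and the antipodes satisfy
\begin{equation}\label{anti}
S_\bullet(a)=\pi(a_1)\la S_\circ(a_2),\qquad
S_\circ(a)=S\pi(a_1)\la S_\bullet(a_2).
\end{equation}
\end{prop}

\begin{proof}
Each of (A) and (B) includes the conditions in its column of the following
table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
 & (A) & (B)\\ \hline
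1 & condition \eqref{mp4} & $C$ satisfies \eqref{yd}\\
2 & $1$ is a unit for $\circ$ & $1$ is a unit for $\bullet$\\
3 & $\circ$ satisfies \eqref{mp1} & $m_\bullet$ is $H$-linear\\
4 & $m_\circ$ is a coalgebra map & $m_\bullet$ satisfies \eqref{br}\\
5 & $\circ$ is associative & $\bullet$ is associative\\
6 & $\id_C$ is convolution invertible for $\circ$
  & $\id_C$ is convolution invertible for $\bullet$
\end{tabular}
\end{center}
We show that the entries of each row are equivalent once the earlier rows
hold, and then that the six rows imply everything else.

\smallskip\noindent
\emph{Rows 1--4.} Row 1 is Lemma~\ref{lem:yd}(ii). Row 2 holds because
$\gamma$ fixes $1\ot a$ and $a\ot1$. By \eqref{g1}, condition \eqref{mp1}
says that $x\la m_\bullet(w)=m_\bullet(x\cdot w)$ for $w=\gamma(a\ot b)$. By
\eqref{g2}, composing \eqref{br} with $\gamma$ gives
$\Delta m_\circ=(m_\circ\ot m_\circ)\Delta^\ot$ and
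$\vep m_\circ=\vep\ot\vep$. Since $\gamma$ is bijective, rows 3 and 4 follow.

\smallskip\noindent
\emph{Row 5.} For a left $H$-module $M$, let
$\Gamma_M=\gamma_{C\ot M}(\id\ot\gamma_M)$, a bijection of $C\ot C\ot M$.
Row 4 and the multiplicativity of $\pi$ give
\begin{equation}\label{pent}
\begin{aligned}
\gamma_M((a\circ b)\ot v)
&=\big(a_1\bullet(\pi(a_2)\la b_1)\big)\ot\pi(a_3)\pi(b_2)\cdot v\\
&=(m_\bullet\ot\id)\Gamma_M(a\ot b\ot v).
\end{aligned}
\end{equation}
From \eqref{pent} and from the $H$-linearity of $m_\bullet$, respectively,
we get
\[
m_\circ(m_\circ\ot\id)=m_\bullet(m_\bullet\ot\id)\Gamma_C,\qquad
m_\circ(\id\ot m_\circ)=m_\bullet(\id\ot m_\bullet)\Gamma_C.
\]
So $\circ$ is associative if and only if $\bullet$ is.

\smallskip\noindent
\emph{Row 6.} The Galois maps of the two products satisfy
$G_\circ=G_\bullet\gamma$, as both sides send $a\ot b$ to
$a_1\ot\big(a_2\bullet(\pi(a_3)\la b)\big)$. Thus one is bijective if and
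only if the other is, and Lemma~\ref{lem:galois} applies. Evaluating
$G_\bullet^{-1}=\gamma G_\circ^{-1}$ and
$G_\circ^{-1}=\gamma^{-1}G_\bullet^{-1}$ at $a\ot1$ and applying
$\vep\ot\id$ gives \eqref{anti}.

\smallskip
From now on, assume that all six rows hold.

\smallskip\noindent
\emph{The rest of {\rm(B)}.} The unit, $\Delta$ and $\vep$ are morphisms in
$\YD$ by the definition of an $H$-datum and Lemma~\ref{lem:yd}(i). Row 4, the
multiplicativity of $\pi$ and \eqref{g3} give
\[
\rho(a\circ b)=\pi(a_1)b_{-1}S\pi(a_3)\ot(a_2\circ b_0)
=(\id\ot m_\bullet)\rho\gamma(a\ot b).
\]
Cancelling $\gamma$ shows that $m_\bullet$ is colinear. Therefore
$G_\bullet=(\id\ot m_\bullet)(\Delta\ot\id)$ is a morphism in $\YD$, and so
are its inverse and $S_\bullet=(\vep\ot\id)G_\bullet^{-1}(-\ot1)$.

\smallskip\noindent
\emph{The rest of {\rm(A)}.} The map $\ra$ is a coalgebra map by
Lemma~\ref{lem:yd}(ii), and \eqref{right} gives $x\ra1=x$ and
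$1\ra a=\vep(a)1$. It remains to obtain \eqref{mp2} and
$(x\ra a)\ra b=x\ra(a\circ b)$. Define a product on $C_\circ\ot H$ by
\eqref{dcp}. Applying \eqref{pent}, \eqref{g1} and \eqref{smash} in turn, we
find
\[
\gamma_H\big((a\ot x)(b\ot y)\big)
=(m_\bullet\ot\id)\big(a_1\ot\pi(a_2)x\cdot\gamma_H(b\ot y)\big)
=\gamma_H(a\ot x)\,\gamma_H(b\ot y),
\]
with the smash product on the right. Hence \eqref{dcp} is associative. As in
the proof of \cite[Theorem 7.2.3]{Ma}, the two missing identities are now
read off by applying $\vep\ot\id$ to the associative law for
\[
(1\ot x)(1\ot y)(a\ot1)\qquad\text{and}\qquad(1\ot x)(a\ot1)(b\ot1).
\]

Finally, the bijection $\gamma_H$ is multiplicative, fixes $1\ot1$, and is a
coalgebra map by \eqref{g2}. So it is a Hopf algebra isomorphism.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.7, 4.4 and 4.5]{Li}}]\label{thm:main}
Let $H$ be a Hopf algebra.
\begin{enumerate}
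\item[(i)] Let $(K\bowtie H,\theta)$ be a double cross product with a
projection, and put $\pi=\theta\iota_K$. The coalgebra $K$, with its unit and
with
\[
a\bullet_\pi b=a_1(\pi(S_K(a_2))\la b),\qquad
S_\pi(a)=\pi(a_1)\la S_K(a_2),
\]
is a Hopf algebra $K_\pi$ in $\YD$ under $\la$ and the coaction
\eqref{coad}. The map $\pi$ is a relative Rota-Baxter operator with respect
to $(K_\pi,\la)$, and $a\ot x\mapsto a_1\ot\pi(a_2)x$ is a Hopf algebra
isomorphism $K\bowtie H\to K_\pi\#H$.
\item[(ii)] Let $\pi$ be a relative Rota-Baxter operator on $H$ with respect
to $(L,\la)$. The coalgebra $L$, with its unit and with
\[
a\circ_\pi b=a_1(\pi(a_2)\la b),\qquad T_\pi(a)=S\pi(a_1)\la S_L(a_2),
\]
is a Hopf algebra $L_{[\pi]}$. With $\ra$ given by \eqref{right},
$(H,L_{[\pi]},\la,\ra)$ is a matched pair, and $\theta(a\ot x)=\pi(a)x$ is a
projection of $L_{[\pi]}\bowtie H$ onto $H$.
\item[(iii)] These two constructions are mutually inverse.
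\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{prop:proj}, $(K,\la,1,\pi)$ is an $H$-datum and the
right action of the matched pair is \eqref{right}. Let $\circ$ be the product
of $K$. Since $\pi S_K=S\pi$, the product $\bullet_\pi$ is
$m_\circ\gamma^{-1}$, and (A)$\Rightarrow$(B) of Proposition~\ref{prop:main}
applies. Identity \eqref{rb} for $K_\pi$ is the multiplicativity of $\pi$ on
$K$.

(ii) The element $\pi(1)$ is group-like, and idempotent by \eqref{rb}, so
$\pi(1)=1$. Thus $(L,\la,1,\pi)$ is an $H$-datum. Let $\bullet$ be the
product of $L$. Then $\circ_\pi$ is $m_\bullet\gamma$, and \eqref{rb} says
that $\pi$ is multiplicative for it. So (B)$\Rightarrow$(A) applies. Now
$\pi:L_{[\pi]}\to H$ is a Hopf algebra map satisfying \eqref{comm}, and
Proposition~\ref{prop:proj} gives the projection.

(iii) Both constructions preserve the $H$-datum, which determines $\rho$,
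$\ra$, $\theta$ and $\gamma$. One composes the multiplication with
$\gamma^{-1}$ and the other with $\gamma$.
\end{proof}

\begin{remark}
Row 6 was used only for assertions about antipodes. Hence
Proposition~\ref{prop:main}, without \eqref{anti}, also holds with $C_\circ$
a bialgebra and $C_\bullet$ a bialgebra in $\YD$. Moreover, colinearity of
$m_\bullet$ does not appear in the table. In the definition of a relative
Rota-Baxter operator it therefore follows from the other conditions.
\end{remark}

\section{Matched pairs of actions}\label{sec:mpa}

A {\bf matched pair of actions} on $H$ \cite{FS} is a matched pair
$(H,H,\la,\ra)$ with $xy=(x_1\la y_1)(x_2\ra y_2)$. This is \eqref{comm} for
$\pi=\id_H$, so we recover the correspondence with Yetter-Drinfeld braces
due to Ferri and Sciandra.

\begin{coro}[{\cite[\S 3]{FS}}]
Let $\la$ be a left module coalgebra action of $H$ on itself, and put
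$x\bullet y=x_1(S(x_2)\la y)$. Then $\la$ is the left action of a matched
pair of actions if and only if $(H,\bullet,1,\Delta,\vep)$ is a Hopf algebra
in $\YD$ under $\la$ and $\rho(x)=x_1S(x_3)\ot x_2$. In that case
\[
x\la z=S_\bullet(x_1)\bullet(x_2z),\qquad
x(y\bullet z)=(x_1y)\bullet S_\bullet(x_2)\bullet(x_3z).
\]
\end{coro}

\begin{proof}
Either condition makes $(H,\la,1,\id_H)$ an $H$-datum, so
Proposition~\ref{prop:main} gives the equivalence. The first formula follows
from $xz=x_1\bullet(x_2\la z)$. The second follows from the first, since
\[
x(y\bullet z)=x_1\bullet(x_2\la y)\bullet(x_3\la z)=(x_1y)\bullet(x_2\la z).
\qedhere
\]
\end{proof}

\end{document}
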